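\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Conditional ergodicity up to the logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tong and van Handel proved that the ergodicity of an absolutely regular process survives conditioning on nondegenerate observations. They deduced that the nonlinear filter is stable when the signal admits square-summable asymptotic couplings. These hypotheses make the futures of two different histories nonsingular. We show that conditional ergodicity persists in the singular regime, and we find where it ends. For a general stationary process, it suffices that the likelihood ratios between the two futures are not summable. For a hidden Markov model, it suffices that the squared Hellinger distances between the observation laws, accumulated along an asymptotic coupling, grow at most like $c\log n$ with $c<1$. In standard Gaussian noise, the squared distances between the means may grow like $c\log n$ with $c<8$. Both constants are optimal, as we construct counterexamples at $c=1$ and $c=8$. The proofs rest on an ergodic theorem that is uniform over stopping times. The results also apply to long-memory Gaussian signals that are not strongly mixing.
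\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(Z_n,Y_n)_{n\in\mathbb Z}$ be a stationary process of which only $Y$ is observed. The long-time behavior of the conditional law of $Z$ is governed by the identity
\begin{equation}\label{eq:K}
\bigcap_{n\ge0}\cF^Y_-\vee\cF^Z_{-\infty,-n}=\cF^Y_-\qquad\text{mod }\PP,
\end{equation}
where $\cF^Y_-=\sigma\{Y_k:k\le0\}$ and $\cF^Z_{m,n}=\sigma\{Z_k:m\le k\le n\}$. It says that the remote past of the signal adds nothing to the observations. For a hidden Markov model with observation densities, it is equivalent to uniqueness of the invariant measure of the filter over the given stationary signal \cite{Kun,vH12}. Tail triviality of the signal does not imply \eqref{eq:K}, even in the presence of noise \cite{vH12}.

Positive results for Harris chains were obtained in \cite{vH09,TvH12}. The most general theory of this kind known to us is that of Tong and van Handel \cite{TvH}. Their inheritance theorem gives \eqref{eq:K} for absolutely regular processes with nondegenerate observations \cite[Theorem 3.8 and Corollary 3.13]{TvH}. From it they derive stability and unique ergodicity of the filter for infinite-dimensional signals that have square-summable asymptotic couplings \cite[Theorems 4.14 and 4.18]{TvH}. Unconditional ergodic theory needs no rate for such couplings \cite{HMS,KS}. This leaves the question of whether the conditional theory needs one, and if so, which.

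The answer is easiest to state for the model $Y_n=h(X_n)+\xi_n$, where $X$ is a Markov chain in a metric space $(E,d)$, the function $h$ is $1$-Lipschitz, and the $\xi_n$ are independent standard Gaussian vectors. The hypothesis of \cite{TvH} is that two copies of the signal can be coupled so that $\sum_nd(X_n,X_n')^2<\infty$ with positive probability. We prove that it is enough to have $d(X_n,X_n')\to0$ and
\begin{equation}\label{eq:eight}
\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^nd(X_k,X_k')^2<8
\end{equation}
with positive probability (Theorem \ref{thm:filter}). We also construct a model for which the $\limsup$ of this expression is at most $8$ almost surely, and yet \eqref{eq:K} fails (Theorem \ref{thm:sharp}). Thus a rate is necessary, and \eqref{eq:eight} is the optimal one. For general nondegenerate noise we obtain the optimal constant in terms of the Hellinger distance.

The inheritance theorem has a similar extension. Let $L_n$ be the likelihood ratio between the first $n$ steps of the futures of two histories. The assumptions of \cite{TvH} ensure that $\lim_nL_n>0$ with positive probability. We need only $\sum_nL_n=\infty$ with positive probability, and the observation densities may vanish (Theorem \ref{thm:main}).

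The obstacle in this range is that the two futures are typically mutually singular, so that zero--two laws in total variation give no information. We use the following principle instead. In a stationary Markov chain, local averages stay near their limit for most of the time up to \emph{any} stopping time. Consequently, if two stationary regimes can be matched for a random time of infinite mean, they have the same averages. We apply this to two regimes of the triple formed by the signal, the observations and the remote past. In one of them the remote past is the true one, and in the other it is resampled given the observations.

The idea that an agreement time of infinite mean can replace a successful coupling is familiar from the unconditional theory of $g$-measures \cite{Ber}. There, square-summable variations give uniqueness \cite{JO}, the exponent $2$ is sharp \cite{BHS}, and block couplings reach variations of order $n^{-1/2}$ \cite{JOP,BCJO}. The blocks in the proof of Theorem \ref{thm:insep} are adapted from \cite{JOP,BCJO}. The two regimes correspond to Kunita's maximal and minimal invariant measures \cite{Kun}. Our counterexample protects Blackwell's parity example \cite{Bla} against noise, as was done by other means in \cite{vH12,RvH}. Its hierarchy of scales is in the spirit of \cite{BK}.

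Section \ref{sec:seq} develops the ergodic theorem for stopping times. Section \ref{sec:cond} proves \eqref{eq:K} for general stationary processes, and Section \ref{sec:filter} treats hidden Markov models. Section \ref{sec:ex} contains the counterexamples and an application to long memory.

Some conclusions of \cite{TvH} are not extended here. Conditional absolute regularity cannot be expected, since for trivial observations it is absolute regularity. Our filter stability statements hold in the mean and for absolutely continuous priors. We do not address almost sure convergence. Stability for arbitrary priors is false at every coupling rate that is not square-summable (Proposition \ref{prop:singular}).

\section{Sequential ergodic theorems}\label{sec:seq}

No conditioning appears in this section. We first strengthen the ergodic theorem. We then identify pairs of measures under which the strengthened averages must agree.

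\subsection{Sequential means}

Fix a filtration $(\cH_n)_{n\ge0}$. A \emph{test sequence} is a uniformly bounded adapted real sequence $F=(F_n)_{n\ge1}$. We put $F_n=0$ for $n\le0$ and
\[
A^r_n=\frac1r\sum_{k=n-r+1}^nF_k .
\]

\begin{defn}[Sequential mean]
The test sequence $F$ has \emph{sequential mean} $c\in\mathbb R$ under a probability $\RR$ if $A_n^n\to c$ a.s.\ and, for every $\delta>0$ and all sufficiently large $r$,
\begin{equation}\label{eq:seq}
\sup_T\ \EE_\RR\sum_{0\le n<T}\big(|A_n^r-c|-\delta\big)<\infty .
\end{equation}
The supremum is over bounded stopping times.
\end{defn}

A sequential mean is preserved when we pass to a smaller filtration to which $F$ is adapted. It is also preserved when $F_n$ is changed by at most $\varepsilon_n$, for deterministic $\varepsilon_n\to0$. It transforms in the obvious way under affine maps of $F$.

\begin{thm}[Sequential ergodic theorem]\label{thm:erg}
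Let $(S_n)_{n\ge0}$ be a Markov chain in a standard Borel space, with its natural filtration, kernel $\Pi$ and an invariant probability $\rho$. Let $F_n=f(S_{n-1},S_n)$ with $f$ bounded and measurable. For $\rho$-a.e.\ $s$, the sequence $F$ has a sequential mean $c(s)$ under $\PP^s$, and $\int c\,d\rho=\EE^\rho F_1$.
\end{thm}

Let $\mathcal I$ be the $\sigma$-field of sets $B$ with $\Pi\one_B=\one_B$ $\rho$-a.e. The next lemma is a form of the classical filling scheme argument (cf.\ \cite[Chapter 4]{Rev}).

\begin{lem}\label{lem:fill}
Let $h$ be bounded and measurable, and let $\bar h=\EE_\rho[h|\mathcal I]$. Then
\[
v(s):=\sup_T\EE^s\sum_{0\le n<T}h(S_n)<\infty\qquad\text{for $\rho$-a.e.\ $s\in\{\bar h<0\}$.}
\]
\end{lem}

\begin{proof}
The supremum $v_N$ over $T\le N$ satisfies $v_0=0$, $v_{N+1}=(h+\Pi v_N)^+$ and $v_N\uparrow v$. Let $B=\{v=\infty\}$. If $\Pi(s,B)>0$, then $\Pi v_N(s)\to\infty$, so $s\in B$. Thus $\Pi\one_B\le\one_B$, and invariance of $\rho$ gives $B\in\mathcal I$. The restriction of $\rho$ to $B'=B\cap\{\bar h<0\}\in\mathcal I$ is invariant, so
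\[
0\le\int_{B'}(v_{N+1}-v_N)\,d\rho=\int_{B'}(v_{N+1}-\Pi v_N)\,d\rho=\int_{B'}\max\{h,-\Pi v_N\}\,d\rho .
\]
On $B$ we have $\Pi v_N\to\infty$. By bounded convergence, the right side tends to $\int_{B'}h\,d\rho=\int_{B'}\bar h\,d\rho$. Hence $\rho(B')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
The ergodic theorem gives a bounded measurable $c$ with the stated integral such that, $\PP^\rho$-a.s., $A_n^n\to c(S_0)$ and $c(S_n)=c(S_0)$ for all $n$. The functions $h_r(s)=\EE^s|A_r^r-c(s)|$ tend to zero boundedly and a.e. Therefore $\bar h_r\to0$ a.e.

Apply Lemma \ref{lem:fill} to $h_r-\delta$ for all $r$ and all rational $\delta>0$. For a.e.\ $s$, every $\delta>0$ and all large $r$, the Markov property then gives
\[
\sup_T\EE^s\sum_{0\le n<T}\big(|A^r_{n+r}-c(s)|-\delta\big)=\sup_T\EE^s\sum_{0\le n<T}\big(h_r(S_n)-\delta\big)<\infty .
\]
Replacing $A^r_{n+r}$ by $A^r_n$ changes the sum by at most $2r\|f\|_\infty$.
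\end{proof}

We also need a version without stationarity.

\begin{lem}\label{lem:mart}
Let $F$ be a uniformly bounded martingale difference sequence under a mixture $\RR=\int\RR^s\rho(ds)$. For $\rho$-a.e.\ $s$, it has sequential mean $0$ under $\RR^s$, in every filtration to which it is adapted.
\end{lem}

\begin{proof}
Assume $|F_n|\le1$, and let $(\cH_n)$ be the filtration of the martingale. The strong law gives $A_n^n\to0$ a.s. If $n\ge r\ge4/\delta^2$, then $\EE_\RR[|A_n^r|\,|\cH_{n-r}]\le r^{-1/2}\le\delta/2$. Along each residue class modulo $r$, the variables $|A_n^r|-\EE_\RR[|A_n^r|\,|\cH_{n-r}]$ are martingale differences bounded by $1$. By Azuma's inequality, their partial sums $M_k$ satisfy
\[
\RR[M_k-k\delta/2>t]\le e^{-t\delta/2-k\delta^2/8},\qquad t\ge0 .
\]
Summing over $k$ shows that $\sup_N\sum_{0\le n<N}(|A_n^r|-\delta)$ is $\RR$-integrable. It is therefore $\RR^s$-integrable for a.e.\ $s$, simultaneously for all rational $\delta$ and all $r\ge4/\delta^2$.
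\end{proof}

\subsection{Inseparable measures}

\begin{defn}[Inseparability]
Two probabilities $\RR,\RR'$ are \emph{inseparable} in the filtration $(\cH_n)$ if no test sequence has different sequential means under them.
\end{defn}

We measure the discrepancy between equivalent probabilities $p,q$ in one of two ways:
\begin{align*}
\text{(H)}\quad&\Delta(p,q)=\int(\sqrt{dp}-\sqrt{dq})^2&&\text{for arbitrary }p,q;\\
\text{(G)}\quad&\Delta(p,q)=\tfrac18|a-b|^2&&\text{for }p=N(a,I),\ q=N(b,I).
\end{align*}
For nearby Gaussian measures, (G) is asymptotically half of (H).

\begin{thm}[Criteria for inseparability]\label{thm:insep}
Let $L_n$ be the density of the absolutely continuous part of $\RR'|_{\cH_n}$ with respect to $\RR|_{\cH_n}$. Each of the following implies that $\RR$ and $\RR'$ are inseparable.
\begin{enumerate}
\item[(a)] $\RR[\sum_nL_n=\infty]>0$.
\item[(b)] The measures are equivalent on each $\cH_n$, and $L_n=\prod_{k=1}^n\frac{dq_k}{dp_k}(U_k)$. Here $q_k\sim p_k$, and the $U_k$ are adapted and independent under $\RR$ with laws $p_k$. Moreover, the numbers $\Delta_k=\Delta(p_k,q_k)$, taken all in the sense \textup{(H)} or all in the sense \textup{(G)}, satisfy
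\[
\Delta_k\to0,\qquad\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\Delta_k<1 .
\]
\end{enumerate}
\end{thm}

For part (b) we use the following lemma. Its weights are the survival probabilities of two randomized stopping times.

\begin{lem}\label{lem:weights}
Suppose there are nonincreasing adapted sequences $a_n,a_n'\in[0,1]$ and a constant $K$ such that
\[
K^{-1}a_n'\,d\RR'\le a_n\,d\RR\le Ka_n'\,d\RR'\quad\text{on }\cH_n\text{ for all }n,\qquad\sum_n\EE_\RR a_n=\infty .
\]
Then $\RR$ and $\RR'$ are inseparable.
\end{lem}

\begin{proof}
Let $F$ have sequential means $c$ and $c'$. Fix $\delta>0$, and choose $r$ so that \eqref{eq:seq} holds for both measures, with a common bound $C$. Put $M_N=\sum_{n<N}\EE_\RR a_n$. Integrating \eqref{eq:seq} over the stopping times $N\wedge\inf\{n:a_n\le u\}$, $0<u<1$, gives
\[
\sum_{n<N}\EE_\RR[a_n|A_n^r-c|]\le C+\delta M_N .
\]
The same argument under $\RR'$ gives
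\[
\sum_{n<N}\EE_\RR[a_n|A_n^r-c'|]\le K\sum_{n<N}\EE_{\RR'}[a'_n|A_n^r-c'|]\le K(C+\delta KM_N).
\]
Add these inequalities, divide by $M_N$ and let $N\to\infty$. We obtain $|c-c'|\le\delta(1+K^2)$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:insep}]
(a) Suppose that some $F$ has different sequential means. We may take them to be $-1$ under $\RR$ and $1$ under $\RR'$. Let $\Sigma_n=\sum_{k\le n}F_k$ and $T_b=\inf\{n:\Sigma_n>b\}$ for $b\in\mathbb N$. Any bounded stopping time $T\le T_b$ satisfies
\[
\sum_{0\le n<T}A_n^r=\frac1r\sum_{i=1}^r\Sigma_{T-i}\le b .
\]
Since $\frac12\le A_n^r+(|A_n^r-1|-\frac12)$, property \eqref{eq:seq} with $\delta=\frac12$ gives $\EE_{\RR'}T_b<\infty$. Hence
\[
\EE_\RR\Big[\one_{T_b=\infty}\sum_nL_n\Big]\le\sum_n\EE_\RR[L_n\one_{T_b>n}]\le\sum_n\RR'[T_b>n]<\infty .
\]
Under $\RR$ we have $\Sigma_n\to-\infty$, so a.s.\ $T_b=\infty$ for some $b$. Thus $\sum_nL_n<\infty$ $\RR$-a.s., contrary to the assumption.

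(b) If $\sum_k\Delta_k<\infty$, then $L_n$ has a positive limit by Kakutani's theorem, and (a) applies. Assume that the sum diverges. In case (H), replace $\Delta_k$ by $-2\log(1-\Delta_k/2)$. This preserves the hypothesis and makes the Hellinger affinity of $p_k,q_k$ equal to $e^{-\Delta_k/2}$.

For an interval $I$, write $\Delta(I)=\sum_{k\in I}\Delta_k$. The minimum of the measures $\bigotimes_{k\in I}p_k$ and $\bigotimes_{k\in I}q_k$ has mass at least $\psi(\Delta(I))$, where
\[
\psi(t)=\tfrac12e^{-t}\ \text{ in case (H)},\qquad\psi(t)=2\,\PP[N(0,1)>\sqrt{2t}]\ \text{ in case (G)}.
\]
The first bound follows from the Cauchy--Schwarz inequality, and the second is an identity. In both cases $\psi$ decreases and $-\log\psi(t)\sim t$ as $t\to\infty$.

Choose $0<\theta<\theta'<1$ such that $\sum_{k\le n}\Delta_k\le\theta\log n$ infinitely often. Let $\Delta_*=\sup_k\Delta_k$, and take $t$ so large that $\psi_*:=\psi(t+\Delta_*)\ge2e^{-t/\theta'}$. Put $K=4/\psi_*$. Divide $\mathbb N$ into consecutive blocks $I$ with $t\le\Delta(I)\le t+\Delta_*$.

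We define weights, starting from $a_0=a_0'=1$. For $n$ in a block $(n_0,n_1]$, let $\Lambda_n=L_n/L_{n_0}$. Let $\chi_n$ be the indicator that $K^{-1}\le\Lambda_k\le K$ for all $n_0<k\le n$. Set $a_n=a_{n_0}\chi_n$ and $a_n'=a_{n_0}'\chi_n$ for $n_0<n<n_1$, and
\[
a_{n_1}=a_{n_0}\chi_{n_1}(1\wedge\Lambda_{n_1}),\qquad a'_{n_1}=a'_{n_0}\chi_{n_1}(1\wedge\Lambda_{n_1}^{-1}).
\]
By induction, $a_n'L_n=a_n$ at the ends of blocks and $a_n'L_n=a_n\Lambda_n$ inside them. This gives the comparison required by Lemma \ref{lem:weights}. By the maximal inequality for nonnegative martingales,
\[
\EE_\RR[\chi_{n_1}(1\wedge\Lambda_{n_1})]\ge\psi_*-\RR[\max_k\Lambda_k>K]-\RR'[\max_k\Lambda_k^{-1}>K]\ge\psi_*-\frac2K\ge e^{-t/\theta'} .
\]
The blocks are independent, and at most $1+t^{-1}\sum_{k\le n}\Delta_k$ of them meet $[1,n]$. Thus $\EE_\RR a_n\ge e^{-t/\theta'}n^{-\theta/\theta'}$ infinitely often. As $\sum_{k\le n}\EE_\RR a_k\ge n\,\EE_\RR a_n$, the series diverges, and Lemma \ref{lem:weights} applies.
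\end{proof}

\section{Conditional ergodicity}\label{sec:cond}

In this section $(Z_n,Y_n)_{n\in\mathbb Z}$ is a stationary process in a product of Polish spaces, realized on its path space with law $\PP$ and shift $\Theta$. We write $Y_{m,n}=(Y_k)_{m\le k\le n}$, $Y_-=Y_{-\infty,0}$, $\cF_{m,n}=\sigma\{Z_{m,n},Y_{m,n}\}$ and $\cF_-=\cF_{-\infty,0}$.

\subsection{Inheritance without absolute regularity}

A \emph{history} $\omega$ is a value of $(Z,Y)_{-\infty,0}$. Fix a version of the conditional law of $(Z_1,Y_1)$ given the history. Iterating it defines the law $\PP^\omega$ of the future. Let $\QQ$ be the law of two histories $(\omega,\omega')$ that have the same observation component and are conditionally independent given it, each with marginal law $\PP|_{\cF_-}$. For $m\ge1$, define the filtration
\[
\cH^m_n=\sigma\{Y_{1,n},Z_{m,n}\},\qquad n\ge0 .
\]
Thus the first $m-1$ values of the signal are discarded.

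The observations are called \emph{dominated} if
\[
\PP[Y_1\in\cdot\,|\cF_-]\ll\PP[Y_1\in\cdot\,|\cF_-^Y]=:q(Y_-,\cdot\,)\qquad\text{a.s.}
\]
This holds whenever the left side has a density with respect to a fixed $\sigma$-finite measure, since the averaged density is a.s.\ positive at $Y_1$. In particular, it always holds for countably valued observations.

\begin{thm}[Conditional ergodicity]\label{thm:main}
Suppose that the observations are dominated. Suppose also that for $\QQ$-a.e.\ $(\omega,\omega')$, the measures $\PP^\omega$ and $\PP^{\omega'}$ are inseparable in $(\cH_n^m)_{n\ge0}$ for some $m$. Then \eqref{eq:K} holds.

In particular, it is enough that for $\QQ$-a.e.\ $(\omega,\omega')$ there exists $m$ with
\begin{equation}\label{eq:nonsum}
\PP^\omega\Big[\sum_nL_n=\infty\Big]>0,
\end{equation}
where $L_n$ is the density of the absolutely continuous part of $\PP^{\omega'}$ with respect to $\PP^\omega$ on $\cH^m_n$.
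\end{thm}

Before giving the proof, we check that this contains \cite[Corollary 3.13]{TvH}. That result is the time reversal of \eqref{eq:K}, under the following two assumptions, both of which are invariant under time reversal. Absolute regularity means that $\EE\|\PP^\omega-\PP\|_{\cF_{m,\infty}}\to0$ in total variation. Nondegeneracy means that for every $m\ge2$,
\begin{equation}\label{eq:nondeg}
\PP[Y_{1,m-1}\in\cdot\,|\cF_-\vee\cF_{m,\infty}]\sim\PP[Y_{1,m-1}\in\cdot\,|Y_-,Y_{m,\infty}]\qquad\text{a.s.}
\end{equation}

\begin{lem}\label{lem:TvH}
If $(Z,Y)$ is absolutely regular and nondegenerate, then the observations are dominated. Moreover, for $\QQ$-a.e.\ pair and all large $m$, we have $\PP^\omega[\lim_nL_n>0]>0$.
\end{lem}

\begin{proof}
Absolute regularity and monotonicity in $m$ give $\varepsilon_m:=\|\PP^\omega-\PP^{\omega'}\|_{\cF_{m,\infty}}\to0$ $\QQ$-a.s. Let $A\in\cH^m_\infty$ be $\PP^{\omega'}$-null. The kernel on the right of \eqref{eq:nondeg} is the same for $\omega$ and $\omega'$. Let $B\in\cF_{m,\infty}$ be the event that this kernel charges the corresponding section of $A$. By \eqref{eq:nondeg}, $\PP^{\omega'}(B)=0$ and $\PP^\omega(A)\le\PP^\omega(B)\le\varepsilon_m$.

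Thus the two measures are nonsingular on $\cH^m_\infty$ for large $m$, which is the second claim. Taking $A\in\sigma\{Y_1\}$ and letting $m\to\infty$ shows that $\PP^\omega\ll\PP^{\omega'}$ on $\sigma\{Y_1\}$. Averaging over $\omega'$ given $\omega$ yields domination.
\end{proof}

\subsection{Resampling the remote past}

Let $\mathcal A_n=\cF_-^Y\vee\cF^Z_{-\infty,-n}$ and $\cG=\bigcap_n\mathcal A_n$. Choose a measurable function $V=V(\omega)\in[0,1]$ of the history that generates $\cG$ modulo null sets. We first show that $V$ can be updated from the observations alone. The argument is similar to one in \cite[Appendix A]{vH12}.

\begin{lem}\label{lem:update}
If the observations are dominated, then $V\circ\Theta=u(V,Y_1)$ a.s.\ for some measurable $[0,1]$-valued function $u$.
\end{lem}

\begin{proof}
Define $\RR$ on $\cF_-\vee\sigma\{Y_1\}$ by requiring that $\RR=\PP$ on $\cF_-$ and that $Y_1$ has law $q(Y_-,\cdot\,)$ given $\cF_-$. Then $\PP\ll\RR$. If $\xi$ is bounded and $\cF_-$-measurable and $\zeta$ is a bounded function of $Y_1$, then
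\[
\EE_\RR[\xi\zeta\,|\mathcal A_n\vee\sigma\{Y_1\}]=\zeta\,\EE[\xi|\mathcal A_n]\longrightarrow\zeta\,\EE[\xi|\cG].
\]
Such products span a dense subspace of $L^1(\RR)$. Hence $\bigcap_n(\mathcal A_n\vee\sigma\{Y_1\})=\sigma\{V,Y_1\}$ modulo $\RR$, and therefore modulo $\PP$. The left side is $\Theta^{-1}\cG$.
\end{proof}

Consider the Markov chain $S_n=(\omega_n,V_n)$. Here $\omega_n$ is the history at time $n$, evolving according to $\PP^{\omega_0}$, and $V_n=u(V_{n-1},Y_n)$. The initial value $V_0$ is arbitrary and does not affect the evolution of the history. We compare two initial laws, both defined under $\QQ$:
\[
\rho=\text{law of }(\omega,V(\omega)),\qquad\rho'=\text{law of }(\omega',V(\omega)).
\]
By Lemma \ref{lem:update}, $\rho$ is invariant. Under $\rho'$, the process $(Z,Y)$ has law $\PP$, and given this process, $V_0$ has law $\kappa(Y_-,\cdot\,):=\PP[V\in\cdot\,|\cF_-^Y]$.

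\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion follows from the first and Theorem \ref{thm:insep}(a). We prove the first in two steps.

\emph{Step 1: the remote past does not help to predict $Y_1$.} For bounded measurable $\phi$, let
\begin{equation}\label{eq:F1}
F_n=\phi(V_{n-1},Y_n)-\int\phi(V_{n-1},y)\,q(Y_{-\infty,n-1},dy).
\end{equation}
By Theorem \ref{thm:erg}, $F$ has a sequential mean $c(s)$ for $\rho$-a.e.\ initial state $s$. Under $\rho'$, it is a martingale difference sequence in the filtration $\sigma\{V_0,Y_{-\infty,n}\}$. By Lemma \ref{lem:mart}, it has sequential mean $c'(s)=0$ for $\rho'$-a.e.\ $s$.

The initial states $(\omega,V(\omega))$ and $(\omega',V(\omega))$ have the same $V_0$ and the same past observations. So $F_n$ is the same function of $Y_{1,n}$ for both of them, and inseparability gives
\begin{equation}\label{eq:equal}
c(\omega,V(\omega))=c'(\omega',V(\omega))\qquad\QQ\text{-a.s.}
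\end{equation}
Integrating, we get $\EE^\rho F_1=0$. Since $\phi$ is arbitrary and $\cF_-^Y\subseteq\cG$, this says that $\PP[Y_1\in\cdot\,|\cG]=q(Y_-,\cdot\,)$ a.s. In other words, $V$ and $Y_1$ are conditionally independent given $\cF_-^Y$.

\emph{Step 2: the remote past does not help to estimate $Z$.} By Step 1, the conditional law of $V$ given $Y_{-\infty,1}$ is $\kappa(Y_-,\cdot\,)$. Lemma \ref{lem:update} and stationarity then show that $u(\cdot\,,Y_1)$ maps $\kappa(Y_-,\cdot\,)$ to $\kappa(Y_{-\infty,1},\cdot\,)$ a.s. This means that $\rho'$ is also invariant for the chain $S$.

For $l\ge0$ and bounded measurable $\phi,f$, let
\begin{equation}\label{eq:F2}
F_n=\phi(V_n)\,f(Z_{n-l,n}).
\end{equation}
Theorem \ref{thm:erg} now provides sequential means $c(s)$ for $\rho$-a.e.\ $s$ and $c'(s)$ for $\rho'$-a.e.\ $s$. For $n\ge m+l$, the variable $F_n$ is the same $\cH_n^m$-measurable function for the two initial states. The earlier terms may be set to zero without changing the sequential means. Thus \eqref{eq:equal} holds again, and integration gives
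\[
\EE[\phi(V)f(Z_{-l,0})]=\EE\big[\phi(V)\,\EE[f(Z_{-l,0})|\cF_-^Y]\big].
\]
Hence $\EE[f(Z_{-l,0})|\cG]=\EE[f(Z_{-l,0})|\cF_-^Y]$. Multiplying by bounded functions of $Y_-$ and using a monotone class argument, we get $\EE[\xi|\cG]=\EE[\xi|\cF_-^Y]$ for every bounded $\cF_-$-measurable $\xi$. This is \eqref{eq:K}.
\end{proof}

\section{Ergodicity of the filter}\label{sec:filter}

We now specialize to hidden Markov models, where the criterion can be expressed through couplings of the signal alone.

\subsection{Setting and main result}

Let $X$ be a Markov chain in a complete separable metric space $(E,d)$, with kernel $P$ and invariant probability $\lambda$. Given $X$, the observations $Y_n$ are independent with laws
\[
\Phi(X_n,dy)=g(X_n,y)\,\varphi(dy),\qquad g>0,
\]
where $\varphi$ is a $\sigma$-finite measure on a Polish space. Write $\PP^\mu$ for the law with $X_0\sim\mu$, and $\PP$ for the two-sided stationary law. The filter is $\pi_n^\mu=\PP^\mu[X_n\in\cdot\,|Y_{1,n}]$. It is a measure-valued Markov chain. Kunita's theorem, in the form \cite[Theorem 1.1]{vH12}, states that this chain has exactly one invariant measure with barycenter $\lambda$ if and only if \eqref{eq:K} holds with $Z=X$.

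Put $\Delta(x,x')=\Delta(\Phi(x,\cdot),\Phi(x',\cdot))$ in the sense (H). If $\Phi(x,\cdot)=N(h(x),I)$, we may instead use (G), that is, $\Delta(x,x')=\frac18|h(x)-h(x')|^2$.

\begin{thm}[Filter stability below the threshold]\label{thm:filter}
Suppose that for all $x,x'$ in a set of full $\lambda$-measure, the signals started at $x$ and $x'$ have a coupling under which, with positive probability,
\begin{equation}\label{eq:coupling}
d(X_n,X_n')+\Delta(X_n,X_n')\to0\quad\text{and}\quad\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\Delta(X_k,X_k')<1 .
\end{equation}
Then \eqref{eq:K} holds with $Z=X$, and it has the following consequences.
\begin{enumerate}
\item[1.] The filter has a unique invariant measure with barycenter $\lambda$.
\item[2.] If $\mu\ll\nu\ll\lambda$, then $\EE^\mu|\pi_n^\mu f-\pi_n^\nu f|\to0$ for every bounded measurable $f$.
\item[3.] Suppose that $P$ is Feller, $x\mapsto\Phi(x,\cdot)$ is continuous in total variation, and $\nu P^n\to\lambda$ weakly. Then $\EE^\mu|\pi_n^\mu f-\pi_n^\nu f|\to0$ for every $\mu\ll\nu$ and every bounded continuous $f$.
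\end{enumerate}
\end{thm}

For comparison, the assumptions of \cite[Theorem 4.14]{TvH} give, for all $x,x'$, a coupling with $\sum_n\{d(X_n,X_n')^2+\Delta(X_n,X_n')\}<\infty$ with probability bounded below. In \cite[Theorem 4.18]{TvH}, this is assumed with positive probability for $\lambda\otimes\lambda$-a.e.\ pair. Our proof uses pairs that are conditionally independent given $Y_-$, which is why we quantify over all pairs in a set of full measure.

\subsection{Conditioning on the signal path}

The coupling in Theorem \ref{thm:filter} need not be adapted. We deal with this by revealing the entire signal at time zero.

\begin{proof}[Proof of Theorem \ref{thm:filter}]
The observations are dominated, so the chain $S$ of Section \ref{sec:cond} is available. We use the transition law $P(x_0,dx)\Phi(x,dy)$ for the history. In the proof of Theorem \ref{thm:main}, inseparability served only to establish \eqref{eq:equal} for the sequences \eqref{eq:F1} and \eqref{eq:F2}. In \eqref{eq:F2} it suffices to consider bounded Lipschitz $f$. We now derive \eqref{eq:equal} from \eqref{eq:coupling}, in each of the two steps.

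For a signal path $\mathbf x=(x_n)_{n\ge1}$, let $\RR^{\mathbf x}=\bigotimes_{n\ge1}\Phi(x_n,\cdot)$. The enlarged process $(S_n,X_{n+1,\infty})$ is a Markov chain, and it is stationary whenever $S$ is. Started at $(s,\mathbf x)$, it has signal $\mathbf x$ and observation law $\RR^{\mathbf x}$. Apply Theorem \ref{thm:erg} to this chain, or Lemma \ref{lem:mart} in the case of $\rho'$ in Step 1. It follows that for $\rho$-a.e.\ $s$ and a.e.\ signal path $\mathbf x$ started from $s$, the sequence $F$ has a sequential mean under $\RR^{\mathbf x}$ in the filtration $\sigma\{Y_{1,n}\}$. This mean is the a.s.\ limit of $A_n^n$, so it equals $c(s)$. The same holds for $\rho'$ and $c'$.

Fix a $\QQ$-typical pair $(\omega,\omega')$, and couple the signals started from their current states as in the hypothesis. Since \eqref{eq:coupling} has positive probability, there are paths $\mathbf x,\mathbf x'$ that satisfy it and that both lie outside the exceptional null sets just described. By Theorem \ref{thm:insep}(b), $\RR^{\mathbf x}$ and $\RR^{\mathbf x'}$ are inseparable.

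Regard the two versions of $F_n$ as functions of $Y_{1,n}$. For \eqref{eq:F1} they coincide. For \eqref{eq:F2} they differ by a deterministic quantity that tends to zero, because $f$ is Lipschitz and $d(x_n,x_n')\to0$. Their sequential means therefore agree. This proves \eqref{eq:equal}, and hence \eqref{eq:K}. Statement 1 follows from Kunita's theorem.

For statements 2 and 3 we use a finite-memory approximation, as in \cite{OP}. Let $|f|\le1$, write $\pi_r^\lambda f=w_r(Y_{1,r})$ with $|w_r|\le1$, and put $e_r(x)=\EE^x|\pi_r^xf-w_r(Y_{1,r})|$. By the Markov property, \eqref{eq:K} and martingale convergence,
\[
\int e_r\,d\lambda=\EE\big|\EE[f(X_0)|\cF_-^Y\vee\cF^X_{-\infty,-r}]-\EE[f(X_0)|Y_{-r+1,0}]\big|\longrightarrow0 .
\]
Conditioning additionally on $X_{n-r}$ and using Jensen's inequality gives, for any initial law $\gamma$ and any $n\ge r$,
\begin{equation}\label{eq:memory}
\EE^\gamma|\pi_n^\gamma f-w_r(Y_{n-r+1,n})|\le\EE^\gamma e_r(X_{n-r}).
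\end{equation}

We claim that $\lim_r\limsup_n\EE^\nu e_r(X_{n-r})=0$. In case 2, this follows by truncating $d\nu/d\lambda$. In case 3, it suffices to show that $e_r$ is continuous. By the Bayes formula, $e_r(x)$ is the $L^1(\varphi^{\otimes r})$-norm of
\[
y\longmapsto\EE^x\Big[(f(X_r)-w_r(y))\prod_{k=1}^rg(X_k,y_k)\Big].
\]
The integrand is a bounded continuous $L^1(\varphi^{\otimes r})$-valued function of $X_{1,r}$. The law of $X_{1,r}$ is weakly continuous in $x$ by the Feller property. This proves the claim.

By \eqref{eq:memory}, both $e_r(X_{n-r})$ and $\pi_n^\nu f-w_r(Y_{n-r+1,n})$ tend to zero in $L^1(\PP^\nu)$ when we let $n\to\infty$ and then $r\to\infty$. They are bounded and $\PP^\mu\ll\PP^\nu$, so the same is true in $L^1(\PP^\mu)$. Now apply \eqref{eq:memory} with $\gamma=\mu$ and use the triangle inequality.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that the constant in Theorem \ref{thm:filter} cannot be increased and that some restriction on the priors is needed. We then give an application of Theorem \ref{thm:main}.

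\subsection{A model at the threshold}

\begin{thm}[Optimality]\label{thm:sharp}
In each of the cases \textup{(H)} and \textup{(G)}, there is a hidden Markov model as in Section \ref{sec:filter} with the following properties.
\begin{enumerate}
\item[1.] $P$ is Feller, $\Delta\le d^2$, and $\nu P^n\to\lambda$ weakly for every $\nu$.
\item[2.] For all $x,x'\in E$ there is a coupling such that, almost surely,
\[
\limsup_{n\to\infty}\frac1{\log n}\sum_{k=1}^nd(X_k,X_k')^2\le1,\qquad\sum_nd(X_n,X_n')^p<\infty\quad\text{for all }p>2 .
\]
\item[3.] The identity \eqref{eq:K} fails, and the filter has more than one invariant measure. Moreover, there are $\mu\ll\nu$ and a bounded continuous $f$ with $\EE^\mu|\pi_n^\mu f-\pi_n^\nu f|\not\to0$.
\end{enumerate}
\end{thm}

In case (G), multiplying the metric by $\sqrt8$ gives the example announced after \eqref{eq:eight}.

\subsubsection*{The signal}
For $j\ge1$, put
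\[
N_j=e^{j(j-1)/2},\qquad D_j=\lceil N_j/j^2\rceil,\qquad a_j=j+2\log(4j).
\]
A state $x=(j,t,\sigma,R)$ consists of a level $j\ge1$, a counter $t\in\{1,\dots,D_j\}$, a sign $\sigma=\pm1$ and registers $R\in\{-1,1\}^{\mathbb N}$. If $t<D_j$, the only change in one step is that $t$ increases by one. If $t=D_j$, the register $R_j$ is overwritten by $\sigma$ and the counter returns to $1$. In that case, with probability $e^{-j}$ the level becomes $j+1$ and the sign is kept. Otherwise the level becomes $1$ and a fresh uniform sign is drawn.

Call the $D_j$ steps of one sojourn at level $j$ a \emph{stage}. An \emph{epoch} is a maximal succession of stages with levels $1,2,\dots$; its \emph{height} is the last of these levels. The sign is constant during an epoch. The \emph{message} $\theta=\sigma R_j$ is constant during a stage. It is the product of the sign of this stage and the sign of the previous stage of the same level.

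An epoch reaches level $j$ with probability $1/N_j$. Since $\sum_jD_j/N_j<\infty$ and $D_1=1$, the \emph{clock} $(j,t)$ is an irreducible, aperiodic, positive recurrent chain. Take a two-sided stationary clock and give its epochs independent uniform signs. This determines the registers and defines the stationary signal, with marginal law $\lambda$.

\subsubsection*{The observations}
The observation has two conditionally independent coordinates. The first has law $N(H_j,1)$. Here $H_j=\gamma_1+\dots+\gamma_j$, for a positive increasing sequence $\gamma_j$ to be chosen below. The second coordinate carries the message.

In case (G), the second coordinate has law $N(\theta\sqrt{2a_j/D_j},1)$. In case (H), it is a Bernoulli variable with parameter
\[
b_j^-=1-e^{-a_j/D_j}\ \text{ if }\theta=-1,\qquad b_j^+=\min\{b_j^-,e^{-a_j}/D_j\}\ \text{ if }\theta=1 .
\]
In both cases the observation density is strictly positive.

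\begin{lem}\label{lem:channel}
Two states of the same level $j$ satisfy $\Delta(x,x')\le a_j/D_j$. The message of a given stage of level $j$ can be decoded from its $D_j$ observations with error probability at most $e^{-a_j}$.
\end{lem}

\begin{proof}
In case (G), $\Delta\le\frac18\cdot4\cdot2a_j/D_j$. The sign of the sum of the second coordinates is wrong with probability $\PP[N(0,1)>\sqrt{2a_j}]\le e^{-a_j}$.

In case (H), write $b_j^\pm=\sin^2\beta_\pm$ with $0<\beta_+\le\beta_-<\pi/2$. The affinity of the two Bernoulli laws is $\cos(\beta_--\beta_+)\ge\cos\beta_-=e^{-a_j/(2D_j)}$. Hence $\Delta\le2(1-e^{-a_j/(2D_j)})\le a_j/D_j$. Decode $\theta=-1$ if and only if at least one Bernoulli variable equals $1$. The two error probabilities are $(1-b_j^-)^{D_j}=e^{-a_j}$ and at most $D_jb_j^+\le e^{-a_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{The coupling.} Run two clocks independently until both are at $(1,1)$ at a time $\tau\ge1$, which happens a.s. From then on use a common clock and common signs, including the sign drawn at time $\tau$. Let $\tau_j$ be the last time of the first stage of level $j$ that starts at or after $\tau$. The registers $R_j,R_j'$ agree after time $\tau_j$. The expectation of $\tau_j-\tau$ is finite and does not depend on the initial states.

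Choose $w_j>0$ with $\sum_jw_j^2\,\EE[\tau_j-\tau+1]<\infty$, and set
\[
d_0(x,x')=\one_{(j,t,\sigma)\ne(j',t',\sigma')}+\sup_iw_i\one_{R_i\ne R_i'},\qquad d=\max\{d_0,\sqrt\Delta\}.
\]
The observation law is locally constant, so $d$ is a complete metric for the product topology. The kernel is Feller in this topology. By the choice of $w_j$, we have $\sum_nd_0(X_n,X_n')^2<\infty$ a.s.

After time $\tau$, the two observation laws can differ only during the first stage of each level. Suppose that the highest level reached during $[\tau,n]$ is $j\ge2$. Then $n\ge D_{j-1}$, and by Lemma \ref{lem:channel},
\[
\sum_{k=\tau}^n\Delta(X_k,X_k')\le a_1+\dots+a_j=(1+o(1))\frac{j^2}2=(1+o(1))\log D_{j-1}
\]
as $j\to\infty$. Also $\sum_jD_j(a_j/D_j)^{p/2}<\infty$ for $p>2$. This proves statement 2. In particular $d(X_n,X_n')\to0$ a.s., which gives the weak convergence in statement 1.

\emph{A chain of parities.} Work under $\PP$. Let $j_k$ be the level at time $k$, and condition on the event $G=\{j_0=1\}$. Time $0$ is then an entire stage $B_0$, and the earlier epochs are i.i.d.

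Call a stage ending by time $0$ a \emph{record} if no later stage up to time $0$ has a higher level. List the records backward in time as $B_0,B_1,\dots$ If $B_i$ has level $j$, then $B_{i+1}$ is the last earlier stage of level at least $j$. It belongs to the same epoch as the last earlier stage of level exactly $j$. Consequently $\theta(B_i)=\sigma(B_i)\sigma(B_{i+1})$, and
\begin{equation}\label{eq:parity}
\sigma(B_0)=\theta(B_0)\cdots\theta(B_{i-1})\,\sigma(B_i)\qquad\text{for every }i .
\end{equation}

Apart from $B_0$, the records of level $j$ correspond to the epochs of height $j$ that come after the last epoch of greater height. The number of these epochs has mean $e^j-1$. By Lemma \ref{lem:channel}, the probability given $G$ that the message of some record is decoded wrongly is at most
\[
\sum_je^je^{-a_j}=\sum_j(4j)^{-2}<\tfrac18 .
\]

\emph{Locating the records.} Let $J_k=\max_{k\le i\le0}j_i$ for $k\le0$. The times belonging to records are those with $j_k=J_k$. Counting epochs backward until the first one of height greater than $j$ gives
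\[
\EE[\#\{k\le0:J_k=j\}\,|G]\le M_j:=1+N_{j+1}(D_1+\dots+D_j).
\]
Choose $\gamma_j$ so that $\sum_jM_j\,\PP[|N(0,1)|\ge\gamma_j/2]\le\frac18$. With conditional probability at least $\frac78$, the noise in the first coordinate then has absolute value less than $\gamma_{J_k}/2$ at every time $k\le0$.

Estimate $j_k$ by the index $\hat j_k$ of the point $H_j$ nearest to the first coordinate of $Y_k$. On the event just described, $\hat j_k=j_k$ when $j_k=J_k$, and $\hat j_k<J_k$ otherwise. So $\hat j$ has the same backward running maximum as $j$, and attains it at the same times. Grouping the record times of level $j$ into consecutive runs of length $D_j$ recovers all the records.

\emph{Conclusion.} Fix $n\ge1$. Locate the records from $Y_-$, and take the first $B_i$ that contains a time at most $-n$. Read $\sigma(B_i)$ from $X_{-\infty,-n}$, and insert the decoded messages into \eqref{eq:parity}. If this procedure is undefined, output $1$. The result is an $\cF_-^Y\vee\cF^X_{-\infty,-n}$-measurable sign, and given $G$ it equals $\sigma(B_0)$ with probability at least $\frac34$. For the continuous function $f(x)=\sigma\one_{j=1}$, it follows that
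\begin{equation}\label{eq:unstable}
\int\EE^x|\pi_n^xf|\,\lambda(dx)=\EE\big|\EE[f(X_0)|\cF_-^Y\vee\cF^X_{-\infty,-n}]\big|\ge\tfrac12\PP(G)>0\qquad\text{for all }n\ge1 .
\end{equation}

Let $\bar x$ be obtained from $x$ by reversing the sign and all registers. This map preserves the dynamics, $\lambda$ and the observation law, while $f(\bar x)=-f(x)$. Thus $\EE[f(X_0)|\cF_-^Y]=0$, and \eqref{eq:unstable} contradicts \eqref{eq:K}. By Kunita's theorem, the filter has more than one invariant measure.

Finally, by \eqref{eq:unstable} and bounded convergence, there is an $x$ with $\EE^x|\pi_n^xf|\not\to0$. Take $\mu=\delta_x$ and $\nu=\frac12(\delta_x+\delta_{\bar x})$. Then $\pi_n^\nu f=0$ by symmetry, which completes the proof.
\end{proof}

\subsection{Singular priors}

Under square summability, \cite[Theorem 4.14]{TvH} compares the filters of any two priors under any true initial law. This stronger statement fails at every slower rate.

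\begin{prop}\label{prop:singular}
Let $\varepsilon_n$ decrease strictly to $0$, with $\sum_n\varepsilon_n^2=\infty$. There is a Feller signal in a closed subset of $\mathbb R^2$, with an absorbing state $o$, such that any two copies satisfy $|X_n-X_n'|\le\varepsilon_n$ eventually a.s. When its first coordinate is observed in standard Gaussian noise, there are a prior $\mu$ and a bounded Lipschitz $f$ such that $\pi_n^\mu f-\pi_n^of$ does not tend to zero in $\PP^o$-probability.
\end{prop}

\begin{proof}
The states are $o=(0,0)$, $s_n=(\varepsilon_n,0)$ and $t_n=(0,n+1)$ for $n\ge0$. Choose $1\le n_1<n_2<\cdots$ with $\sum_{n_i\le k<n_{i+1}}\varepsilon_k^2\ge8i$. The chain moves from $s_n$ to $s_{n+1}$ and from $t_n$ to $t_{n+1}$, with one exception. If $n+1$ is one of the $n_i$, then $t_n$ moves to $s_{n+1}$ with probability $\frac12$. Every trajectory eventually reaches the horizontal axis, which gives the bound on $|X_n-X_n'|$.

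Let $\mu=\delta_{t_0}$ and $n=n_{i+1}-1$. The odds of $s_n$ against $t_n$ under $\pi_n^\mu$ are
\[
O_i=\sum_{l=1}^i2^{i-l}\exp\sum_{k=n_l}^n\big(\varepsilon_kY_k-\tfrac12\varepsilon_k^2\big).
\]
Under $\PP^o$ the observations are pure noise, so $\EE^o\sqrt{O_i}\le i\,2^{i/2}e^{-i}\to0$. Along these times $\pi_n^\mu$ concentrates on $t_n$, whereas $\pi_n^o=\delta_o$. Take $f(x_1,x_2)=\min\{x_2,1\}$.
\end{proof}

\subsection{Long-memory Gaussian signals}

Let $0<|\alpha|<\frac12$, and let $Z_n=\sum_{j\ge0}\psi_j\xi_{n-j}$, where $\sum_j\psi_jz^j=(1-z)^{-\alpha}$ and the $\xi_n$ are i.i.d.\ standard Gaussian. This is fractionally integrated noise, and the $\xi_n$ are its innovations \cite{Hos}. The normalized sums of $Z$ over $[-n,0]$ and $[n,2n]$ have a nonzero limiting correlation. So $Z$ is not strongly mixing, and the inheritance theorem of \cite{TvH} does not apply to it.

\begin{prop}
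Suppose that $\alpha\tan(\pi\alpha)<2\pi$, as is the case for $|\alpha|\le0.475$. Given $Z$, let the $Y_n$ be independent with laws $g(Z_n,y)\varphi(dy)$, for any measurable transition density $g\ge0$. Then \eqref{eq:K} holds.
\end{prop}

\begin{proof}
Write $(1-z)^\alpha=\sum_kc_kz^k$ and $U_n=\sum_{k<n}c_kZ_{n-k}$. The recursion $(k+1)c_{k+1}=(k-\alpha)c_k$ gives
\[
\frac d{dz}\Big[(1-z)^{-\alpha}\sum_{k<n}c_kz^k\Big]=-nc_nz^{n-1}(1-z)^{-\alpha-1}.
\]
Comparing coefficients, we find for $n\ge1$ that
\[
U_n=\xi_n-\delta_n,\qquad\delta_n=nc_n\sum_{j\ge0}\binom{j+\alpha}j\frac{\xi_{-j}}{n+j}.
\]
The variable $\delta_n$ is a function of the history. Under $\PP^\omega$, the $U_n$ are therefore independent with laws $N(-\delta_n(\omega),1)$. The vectors $U_{1,n}$ and $Z_{1,n}$ determine each other, and the law of $Y_{1,n}$ given $Z_{1,n}$ does not involve $\omega$. Hence $\PP^\omega,\PP^{\omega'}$ have the product form of Theorem \ref{thm:insep}(b) in the filtration $(\cH_n^1)$, with $\Delta_n=\frac18(\delta_n(\omega)-\delta_n(\omega'))^2$.

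We have $nc_n\sim n^{-\alpha}/\Gamma(-\alpha)$ and $\binom{j+\alpha}j\sim j^\alpha/\Gamma(1+\alpha)$. It follows that
\[
n\,\EE\delta_n^2\longrightarrow\frac1{\Gamma(-\alpha)^2\Gamma(1+\alpha)^2}\int_0^\infty\frac{t^{2\alpha}\,dt}{(1+t)^2}=\frac{\alpha\tan(\pi\alpha)}\pi=:C_\alpha .
\]
In particular, $\delta_n\to0$ a.s.\ by the Gaussian tail bound. For $k\le l$, splitting the sum over $j$ at $k$ and $l$ gives $|\EE\delta_k\delta_l|\le C\,l^{-1}(l/k)^{|\alpha|}$. Thus
\[
\operatorname{Var}\sum_{k\le n}\delta_k^2=2\sum_{k,l\le n}(\EE\delta_k\delta_l)^2=O(\log n).
\]
So $\sum_{k\le n}\delta_k^2/\log n\to C_\alpha$ in probability, and a.s.\ along a deterministic subsequence. Since $\Delta_k\le\frac14(\delta_k(\omega)^2+\delta_k(\omega')^2)$, we obtain
\[
\liminf_{n\to\infty}\frac1{\log n}\sum_{k\le n}\Delta_k\le\frac{C_\alpha}2<1\qquad\QQ\text{-a.s.}
\]
The observations are dominated, so Theorems \ref{thm:insep}(b) and \ref{thm:main} apply.
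\end{proof}

\end{document}
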